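# Dedekind–Mertens formulas for acyclic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the content formula of Dedekind and Mertens to the monomials defined by the paths of an arbitrary acyclic directed graph. The multiplier in the formula is explicit and as small as possible, because it generates an Ulrich module of rank one. Consequently the sparse resultant of these monomials is a single determinant of Sylvester type, and their volume is a count of lattice points. The theorem covers all bipartite edge rings, all unit flow polytopes and the chain rings of all finite posets. We also give explicit Noether normalizations for the edge rings of all connected graphs.

*2020 Math. Subj. Class.:* Primary 13C14; Secondary 13F65, 13P15, 52B20.

## 1. Introduction

Let $f$ and $g$ be polynomials in one variable, of degrees $m$ and $n$, and write $c(f)$ for the ideal generated by the coefficients of $f$. The formula of Dedekind and Mertens reads

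$$c(fg)\,c(f)^n=c(f)c(g)\,c(f)^n. \tag{1}$$

Corso, Vasconcelos and Villarreal [CVV] studied (1) for generic polynomials. The coefficients of $fg$ then give a Noether normalization of $k[x_iy_j]$, the edge ring of a complete bipartite graph, and the optimal exponent is accounted for by a reduction number. They asked for explicit normalizations for other graphs, and for a description of the reductions when edges are deleted from the complete bipartite graph. Ferrers graphs were later treated in [CNPY].

We look for the analogue of the factor $c(f)^n$. This ideal has $\binom{m+n}{n}$ generators, which is exactly the multiplicity of $k[x_iy_j]$. To explain why this matters, let $A$ be a standard graded domain of dimension $d$ and multiplicity $e$. A nonzero graded $A$-module of rank $r$ is an *Ulrich module* [BHU] if it is Cohen–Macaulay with Hilbert series $re/(1-t)^d$. A formula like (1) whose multiplier has only $e$ generators amounts to an Ulrich module of rank one. Such a module in turn expresses the Chow form of $A$ as a determinant [ES].

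Ulrich modules need not exist [An], and those of rank one are scarce. They are known for Segre products [BG, ES], for generic determinantal rings [BRW] and for Schubert determinantal loci [Sa]. Exact determinantal formulas for unmixed sparse resultants are known for certain products of simplices [SZ], in codimension two [St], and in dimensions two and three [Kh]. The last paper raises the problem of finding further classes in higher dimension.

Our main result, Theorem 2.1, gives an explicit rank one Ulrich module on the toric ring of every acyclic directed graph. There is no restriction on dimension, codimension or characteristic. To our knowledge the result is new already for general bipartite graphs, where it determines all minimal reductions.

The combinatorics behind the proof comes from Postnikov's triangulations of root polytopes [Po] and from the Postnikov–Stanley subdivision of flow polytopes (see [MM]). We also use lattice points in a shifted polyhedron, as Canny and Emiris do [CE]. What we add is that these subdivisions come from flat degenerations of one module, and that they can be combined on any acyclic graph.

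The paper is organized as follows. Section 2 states the main theorem. Section 3 relates multipliers to Ulrich modules, and Section 4 contains the proof. Section 5 derives volume formulas. In Section 6 we give Noether normalizations for all connected graphs, and show that an optimal formula can fail to exist for a graph that is not bipartite.

Throughout, $k$ is an algebraically closed field. For a vector $b$ and a set of indices $Z$ we put $b(Z)=\sum_{v\in Z}b_v$.

## 2. Graphs and path ideals

Let $D$ be a finite acyclic directed graph on a vertex set $V$, with no parallel arcs and no isolated vertices. A *route* is a directed path from a source to a sink. In $R=k[x_v:v\in V]$ attach to each route $\pi$ the monomial $x^\pi=\prod_{v\in\pi}x_v$. Let $W$ be the span of these monomials, and put
$$I=WR,\qquad A=k[W].$$
The ring $A$ is standard graded by the degree in the sink variables.

For $Z\subseteq V$ let $N(Z)$ be the set of immediate predecessors of elements of $Z$. Partition the vertices that are not sources into *classes*, using the equivalence relation generated by having a common immediate predecessor. Let $\mathcal M$ be the set of $b\in\mathbb N^V$ such that, for every class $C$,

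$$b(N(C))-b(C)=|C|-1,\qquad b(N(Z))-b(Z)\ge |Z|\quad\text{for all } Z\subsetneq C. \tag{2}$$

Let $\mathcal M_j$ consist of those $b\in\mathcal M$ whose coordinates at the sinks add up to $j$. Let $M\subseteq R$ be the span of the monomials $x^b$ with $b\in\mathcal M$. Put $H=M_0$ and $\mathcal H=HR$.

**Theorem 2.1.** *Let $d$ be $|V|$ minus the number of classes.*

(a) *$M$ is an Ulrich $A$-module of rank one. In particular $\dim A=d$ and $e(A)=|\mathcal M_0|$.*

(b) *Let $\theta_q=\sum_\pi c_{q\pi}x^\pi$ for $1\le q\le d$. Form the matrix $\Sigma(\theta)$ with rows indexed by $b\in\mathcal M_1$ and columns indexed by $(q,a)\in\{1,\dots,d\}\times\mathcal M_0$. Its entry is $c_{q\pi}$ if $x^b=x^\pi x^a$, and zero if there is no such route. This matrix is square, and its determinant is, up to a nonzero constant, the Chow form of $\operatorname{Proj}A$.*

(c) *Let $\Theta$ be the span of the $\theta_q$ and let $J=\Theta R$. The following are equivalent:*

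- *$k[\theta_1,\dots,\theta_d]$ is a Noether normalization of $A$;*
- *$\det\Sigma(\theta)\ne0$;*
- *$\Theta H=WH$.*

*When they hold,*
$$J\,\mathcal H=I\,\mathcal H, \tag{3}$$
*and no nonzero subspace $H'\subseteq R$ with $\dim H'<\dim H$ satisfies $\Theta H'=WH'$.*

If all routes have the same length, then $A$ is the special fiber of $I$. The conditions in (c) then say that $J$ is a minimal reduction of $I$.

**Example 2.2** (Bipartite graphs). Take a connected bipartite graph on $\{x_i\}\cup\{y_j\}$ and direct each edge toward the $y$'s. Then $I$ is its edge ideal, and there is one class. By Lemma 4.1 below,
$$\mathcal H=\Big(\prod_i x_i^{\deg_T(x_i)-1}\ :\ T\text{ a spanning tree}\Big).$$
These exponent vectors are Kálmán's hypertrees [Ka]. Formula (3) holds for every minimal reduction of $I$. For a hexagon, $\mathcal H=(x_1x_2,x_1x_3,x_2x_3)$. For a complete bipartite graph and $J=c(fg)$, formula (3) is (1).

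**Example 2.3** (Multiproducts). Let $D$ consist of layers of sizes $n_1+1,\dots,n_r+1$, with all arcs from each layer to the next. Then $I=c(f_1)\cdots c(f_r)$ for generic polynomials $f_i$ of degree $n_i$, and $\mathcal H=\prod_i c(f_i)^{n_{i+1}+\dots+n_r}$. The theorem allows arbitrary arcs to be deleted here, and also allows arcs that skip layers.

**Remark 2.4.** The set $\mathcal M$ does not depend on $k$. By Cramer's rule, $\det\Sigma(\theta)\,I\mathcal H\subseteq J\mathcal H$ when the $c_{q\pi}$ lie in any commutative ring. So (3) holds over any commutative ring in which the determinant is a unit.

## 3. Multipliers and linear modules

In the next statement $A=k[W]$ is any subalgebra of a polynomial ring $R$ that is standard graded with $A_1=W$. It has dimension $d$ and multiplicity $e$, and $\Theta$ is the span of $\theta_1,\dots,\theta_d\in W$.

**Proposition 3.1.**

(a) *Suppose that $\Theta H=WH$ for a nonzero finite dimensional subspace $H\subseteq R$. Then $k[\theta]$ is a Noether normalization of $A$ and $\dim H\ge e$. If $\dim H=e$, then $\bigoplus_j W^jH$ is an Ulrich module of rank one.*

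(b) *Let $M$ be an Ulrich module of rank one. Then $k[\theta]$ is a Noether normalization if and only if the map $(\theta_1,\dots,\theta_d):M_0^d\to M_1$ is bijective. The determinant of this map is the Chow form, up to a constant.*

*Proof.* (a) The module $L=\bigoplus_jW^jH$ is torsion-free over $A$. Since $W^jH=\Theta^jH$, it is generated by $H$ over $k[\theta]$. As $A$ embeds in $L$, it is finite over $k[\theta]$, and its rank there is $e$. Thus $\dim H\ge e\cdot\operatorname{rank}_AL$. If $\dim H=e$, then $L$ has rank one over $A$ and is free over $k[\theta]$ on a basis of $H$.

(b) If $k[\theta]$ is a Noether normalization, then $M$ is free over it. By the Hilbert series, the basis lies in degree zero. In particular $M$ is generated by $M_0$ over $A$.

Conversely, if $\Theta M_0=M_1$, then $M$ is finite over $k[\theta]$, and hence so is $A$.

The determinant therefore has the same zeros on $W^d$ as the Chow form. Both have degree $e$ in each $\theta_q$, and the Chow form is irreducible [GKZ, Chapter 3]. So they are proportional. ∎

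To prove Theorem 2.1(a) we will degenerate $M$. Let $P$ be a standard graded polynomial ring, and let $L=\bigoplus_{j\ge0}L_j$ be a graded $P$-module with finite dimensional components. Call $L$ *$d$-linear* if the following three conditions hold:

- its Hilbert series is $(\dim L_0)/(1-t)^d$;
- it is generated by $L_0$;
- $\theta_1L_0+\dots+\theta_dL_0=L_1$ for some $\theta_1,\dots,\theta_d\in P_1$.

Then $L_0$ generates $L$ over a polynomial ring in $d$ variables acting through the $\theta_q$. Comparing Hilbert series shows that it does so freely. Hence a nonzero $d$-linear module is Cohen–Macaulay of dimension $d$. The third condition is open in $\theta$, so finite direct sums of $d$-linear modules are $d$-linear.

**Lemma 3.2.** *Suppose that $L$ has a homogeneous basis which every variable of $P$ maps into itself. Suppose that integer weights are assigned to the variables $z$ and the basis elements $b$, with*
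$$w(zb)\le w(z)+w(b).$$
*Define a module $L'$ on the same vector space by $z*b=zb$ when equality holds, and $z*b=0$ otherwise. If $L'$ is $d$-linear, then so is $L$.*

*Proof.* For $\tau\in k$, the rule
$$z*_\tau b=\tau^{\,w(z)+w(b)-w(zb)}\,zb$$
defines a $P$-module $L^\tau$. We have $L^0=L'$. For $\tau\neq0$ the module $L^\tau$ is obtained from $L$ by rescaling the variables and the basis. All these modules have the same Hilbert series.

Each of the maps $P_j\otimes L^\tau_0\to L^\tau_j$ is surjective at $\tau=0$, and so is $(L^\tau_0)^d\to L^\tau_1$ for suitable $\theta$. Each is therefore surjective for some $\tau\ne0$. Hence the corresponding map for $L$ is surjective. ∎

## 4. Transportation and flows

Let $B$ be a bipartite graph without isolated vertices. Call the vertices on its two sides *senders* and *receivers*. For a function $g$ on the edges, let $\partial g$ assign to each vertex the sum of $g$ over the edges at that vertex.

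A *frame* is a union of spanning trees, one for each component of $B$. For a frame $T$, let $\delta_T$ be the vector equal to $\deg_T(u)-1$ at each sender $u$ and to zero at each receiver.

Let $\Lambda(B)$ be the set of pairs $(p,q)$ of nonnegative integer vectors, indexed by senders and receivers respectively, with the following property. For the set $C$ of receivers of each component,
$$p(N(C))-q(C)=|C|-1,\qquad p(N(Z))-q(Z)\ge|Z|\quad\text{for } Z\subsetneq C,$$
where $N$ denotes the set of neighbors.

The next lemma is a form of Postnikov's decomposition [Po] that keeps track of weights.

**Lemma 4.1.** *For every frame $T$ we have $\delta_T\in\Lambda(B)$. There are a nonempty set $\mathcal T$ of frames, and integer weights $w$ on the edges of $B$ and on $\Lambda(B)$, with the following properties.*

(a) *The map $(T,f)\mapsto\delta_T+\partial f$ is a bijection from the pairs with $T\in\mathcal T$ and $f\in\mathbb N^T$ onto $\Lambda(B)$.*

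(b) *Let $\lambda\in\Lambda(B)$ correspond to $(T,f)$, and let $h$ be a nonnegative integer function on the edges. Then $\lambda+\partial h\in\Lambda(B)$ and*
$$w(\lambda+\partial h)\le w(\lambda)+\sum_\epsilon w(\epsilon)h(\epsilon).$$
*Equality holds if and only if $h$ is supported on $T$.*

*Proof.* On a component with $s$ vertices, let $\xi$ equal $1/s$ at the senders and $1-1/s$ at the receivers. A *plan* for an integer vector $\lambda=(p,q)$ is a real function $g\ge0$ on the edges with $\partial g=\lambda+\xi$.

By the supply–demand form of Hall's theorem, a plan exists if and only if $\lambda\ge0$ and, on each component,
$$p(N(Z))-q(Z)\ge |Z|-\frac{|Z|+|N(Z)|}{s}\qquad(Z\subseteq C),$$
with equality for $Z=C$. The fraction equals $1$ for $Z=C$ and lies in $[0,1)$ otherwise. So $\lambda$ has a plan exactly when $\lambda\in\Lambda(B)$.

Let $T$ be a frame and $\epsilon\in T$. Deleting $\epsilon$ splits its tree in two. Put $\rho_T(\epsilon)=r/s$, where $r$ is the number of vertices in the part containing the sender of $\epsilon$. The sum of $\rho_T$ at a receiver is $(s-1)/s$. At a sender $u$ it is $\deg_T(u)-(s-1)/s$. Thus
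$$\partial\rho_T=\delta_T+\xi,$$
and so $\delta_T\in\Lambda(B)$.

Give the edges as weights distinct powers of $2$, multiplied by a common multiple of the numbers $s$. Then the alternating sum of the weights around any cycle is nonzero. Let $w(\lambda)$ be the least cost $\sum w(\epsilon)g(\epsilon)$ of a plan for $\lambda$.

The support of a cheapest plan contains no cycle, since otherwise the plan could be improved along that cycle. The cheapest plan is unique, since the average of two distinct ones would have a cycle in its support.

Let $g$ be this plan. Consider a component of its support, with $r$ vertices, inside a component of $B$ with $s$ vertices. The sums of $\partial g$ over its senders and over its receivers agree, which forces $r/s\in\mathbb Z$. So the support is a frame $T$.

The same count, applied to one part of $T\setminus\epsilon$, gives $g(\epsilon)\equiv\rho_T(\epsilon)\pmod{\mathbb Z}$. Since $0<\rho_T<1$ on $T$, we get $g=\rho_T+f$ with $f\in\mathbb N^T$. Hence $\lambda=\delta_T+\partial f$, and $w(\lambda)$ is an integer.

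Let $\mathcal T$ be the set of frames that occur as such supports. By linear programming duality, for $T\in\mathcal T$ there are numbers $y_u$ at the vertices with $y_u+y_v\le w(uv)$ on all edges and equality on $T$. So every plan supported on $T$ is cheapest. In particular $\rho_T+f$ is the cheapest plan for $\delta_T+\partial f$, for every $f\in\mathbb N^T$. This proves (a).

For (b), note that $\rho_T+f+h$ is a plan for $\lambda+\partial h$. It is cheapest if $h$ is supported on $T$. Otherwise its support contains a cycle, and it is not cheapest. ∎

We first apply the lemma to flows. Let $E$ be an acyclic directed graph without isolated vertices, with parallel arcs allowed. A vertex is *inner* if it is neither a source nor a sink. Let $\mathcal F(E)$ be the set of nonnegative integer functions $f$ on the arcs such that

$$\operatorname{in}_f(v)=\operatorname{out}_f(v)+\operatorname{outdeg}(v)-1\qquad\text{at every inner vertex }v. \tag{4}$$

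Here $\operatorname{in}_f(v)$ and $\operatorname{out}_f(v)$ are the sums of $f$ over the arcs entering and leaving $v$. The *degree* of $f$ is its total flow into the sinks.

By acyclicity there are finitely many elements of each degree. The set is nonempty: for each inner vertex $v$, send $\operatorname{outdeg}(v)-1$ units from a source to $v$.

Let $k\mathcal F(E)$ be the vector space with this basis. It is a graded module over the polynomial ring with one variable $z_\pi$ for each route, where $z_\pi$ adds one unit of flow along $\pi$.

**Proposition 4.2.** *The module $k\mathcal F(E)$ is $d$-linear, where $d$ is the number of arcs minus the number of inner vertices.*

*Proof.* We use induction on the number of inner vertices. If there are none, each arc is a route and the module is the polynomial ring itself.

Otherwise fix an inner vertex $v$. Let $B$ be the complete bipartite graph whose senders are the arcs entering $v$ and whose receivers are the arcs leaving $v$. For this $B$ the inequalities defining $\Lambda(B)$ follow from the equation. So condition (4) at $v$ says exactly that the restriction $\lambda(f)$ of $f$ to these arcs lies in $\Lambda(B)$.

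Give $f$ the weight of $\lambda(f)$. If $\pi$ enters $v$ by $\alpha$ and leaves by $\beta$, give $z_\pi$ the weight of the edge $\alpha\beta$. If $\pi$ avoids $v$, give it weight zero. By Lemma 4.1(b), these weights satisfy the hypothesis of Lemma 3.2.

For $T\in\mathcal T$, form $E_T$ as follows. Delete $v$, and for each $\alpha\beta\in T$ add an arc from the tail of $\alpha$ to the head of $\beta$. This graph is acyclic and has the same sources and sinks as $E$. It has one arc fewer and one inner vertex fewer, so $d$ is unchanged. Its routes correspond to the routes of $E$ that either avoid $v$ or pass through it by a pair in $T$.

Write $\lambda(f)=\delta_T+\partial f'$ as in Lemma 4.1(a). Let $f_T$ equal $f'$ on the new arcs and $f$ on the old ones. Passing from $f$ to $f_T$ changes no inflow at the remaining vertices. Each arc $\alpha$ entering $v$ is replaced by $\deg_T(\alpha)$ arcs, which together carry $f(\alpha)-\deg_T(\alpha)+1$ units. So $\operatorname{out}_f+\operatorname{outdeg}$ is also unchanged at each remaining vertex.

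Consequently $f\mapsto(T,f_T)$ is a degree preserving bijection from $\mathcal F(E)$ onto the disjoint union of the sets $\mathcal F(E_T)$. By Lemma 4.1(b), the degenerate module of Lemma 3.2 is
$$\bigoplus_{T\in\mathcal T}k\mathcal F(E_T),$$
where routes not coming from $E_T$ act as zero on the summand of $T$. Each summand is $d$-linear by induction, and Lemma 3.2 finishes the proof. ∎

*Proof of Theorem 2.1.* Let $B$ have one sender for each vertex of $D$ that is not a sink, one receiver for each vertex that is not a source, and the arcs of $D$ as its edges. Its components correspond to the classes.

For $b\in\mathbb Z^V$, let $\lambda(b)$ be the pair of restrictions of $b$ to the senders and to the receivers. Then (2) says that $b\in\mathcal M$ if and only if $\lambda(b)\in\Lambda(B)$.

Multiplying $x^b$ by $x^\pi$ adds $\partial h$ to $\lambda(b)$, where $h$ is the indicator function of the arcs of $\pi$. So $M$ is an $A$-module. We regard it as a module over $k[z_\pi]$.

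Give $x^b$ the weight of $\lambda(b)$, and give $z_\pi$ the total weight of the arcs of $\pi$. Each $T\in\mathcal T$ is a subgraph of $D$ with the same vertices, sources and sinks. The equation $\lambda(b)=\delta_T+\partial f$ reads
$$b_v=\operatorname{in}_f(v)\ \ (v\text{ not a source}),\qquad b_v=\operatorname{out}_f(v)+\operatorname{outdeg}_T(v)-1\ \ (v\text{ not a sink}).$$
For given $f\in\mathbb N^T$, it has a solution $b$ exactly when $f\in\mathcal F(T)$. The solution is unique and has the same degree as $f$. By Lemma 4.1, the degenerate module of Lemma 3.2 is therefore $\bigoplus_{T\in\mathcal T}k\mathcal F(T)$.

Let $i$ be the number of inner vertices of $D$ and $\gamma$ the number of classes. The graph $B$ has $|V|+i$ vertices, so each frame has $|V|+i-\gamma$ arcs. By Proposition 4.2, every summand is $d$-linear with $d=|V|-\gamma$. By Lemma 3.2, the nonzero module $M$ is $d$-linear. Since it is torsion-free over $A$, we get $\dim A=d$.

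It remains to compute the rank. Let $b,b'\in\mathcal M$. On each component of $B$, the vector $\lambda(b-b')$ has the same sum over senders as over receivers. Hence it equals $\partial h$ for an integer function $h$ on the arcs. This function has inflow equal to outflow at every inner vertex.

Every arc lies on a route, so $h$ becomes nonnegative after adding enough routes. By acyclicity it is then a sum of routes. Thus $x^{b-b'}$ lies in the fraction field of $A$, and $M$ has rank one. This proves (a).

The matrix $\Sigma(\theta)$ is the matrix of $M_0^d\to M_1$, and $M_1=WH$. So (b) and (c) follow from Proposition 3.1. ∎

## 5. Volumes

The multiplicity of a toric ring is the normalized volume of its polytope, measured in the lattice spanned by the generators. So the theorem has the following consequence.

**Corollary 5.1.** *The convex hull of the indicator vectors of the routes of $D$ has normalized volume $|\mathcal M_0|$. In particular this number is unchanged when all arcs are reversed.*

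For bipartite graphs this is Postnikov's theorem [Po] that the volume of the root polytope counts the hypertrees on either side.

Next take for $D$ the line digraph of an acyclic network, after subdividing any arc that goes directly from a source to a sink. Then $A$ is the toric ring of the unit flow polytope, and the corollary gives the Postnikov–Stanley volume formula [BV, MM]. The Ulrich module and the determinantal formula for this polytope appear to be new.

Here is a case covered by neither formula. For an antichain $S$ of a poset, let ${\downarrow}S$ be the order ideal that it generates.

**Corollary 5.2.** *Let $Q$ be a finite poset. The ring $k\big[t\prod_{v\in K}x_v: K\text{ a chain of }Q\big]$, where the empty chain is included, has an Ulrich module of rank one. Its multiplicity, which is the normalized volume of the convex hull of the chains, equals*
$$\#\{\,b\in\mathbb N^Q:\ b(S)\le |Q|-|{\downarrow}S|\ \text{ for every antichain } S\,\}.$$

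*Proof.* Adjoin $\hat0$ and $\hat1$ to $Q$, and let $D$ have an arc $u\to v$ whenever $u<v$. Routes correspond to chains, and $Q\cup\{\hat1\}$ is the only class.

In degree zero, $b_{\hat1}=0$ and the equation in (2) gives $b_{\hat0}=|Q|$. The inequalities for sets containing $\hat1$ then hold automatically.

Let $Z\subseteq Q$ be nonempty, with set of maximal elements $S$. Then $N(Z)=\{\hat0\}\cup({\downarrow}S\setminus S)$. For fixed $S$ the strongest inequality is the one for $Z={\downarrow}S$, and it reads $|Q|-b(S)\ge|{\downarrow}S|$. ∎

These rings are the stable set rings of cocomparability graphs, a class which includes interval graphs and permutation graphs.

## 6. Arbitrary graphs

We return to the first question of [CVV]. Let $G$ be a connected simple graph with at least one edge, and let $k[G]=k[x_vx_w:vw\in G]$. Its dimension is the number of vertices, less one if $G$ is bipartite [Vi].

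Let $\Gamma=(c_{vw})$ be a square matrix, not necessarily symmetric, with $c_{vw}\ne0$ exactly when $vw$ is an edge. Call $\Gamma$ *transversal* if every minor whose expansion has a nonzero term is nonzero.

For example, number the nonzero positions by $s=1,2,\dots$ and put $\tau^{2^s}$ in position $s$. Here $\tau=2$ in characteristic zero, and in positive characteristic $\tau$ is any element transcendental over the prime field. The terms of a minor are then distinct powers of $\tau$ up to sign, so $\Gamma$ is transversal.

**Theorem 6.1.** *Let $\Gamma$ be transversal. The forms*
$$\theta_v=x_v\sum_w c_{vw}x_w,$$
*with any one of them omitted if $G$ is bipartite, generate a Noether normalization of $k[G]$.*

For symmetric $\Gamma$ these are the logarithmic derivatives that define the principal $A$-determinant [GKZ, Chapter 10].

*Proof.* It suffices to show that the forms have no common zero on $\operatorname{Spec}k[G]$ other than the vertex. Suppose they have one, and let $F\neq\emptyset$ be the set of edges whose monomials do not vanish there.

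We use the orbit decomposition of a toric variety. It gives real numbers $p_v$ with $p_v+p_w\ge0$ on all edges and equality exactly on $F$. It also gives $u_v\in k^*$ such that $x_vx_w$ takes the value $u_vu_w$ for $vw\in F$.

Take a component of $F$. If it is bipartite, call its sides $X$ and $Y$, with $|X|\ge|Y|$. In case of equality, choose $X$ not to contain the omitted vertex. If it is not bipartite, let $X=Y$ be its vertex set; no form is omitted in this case.

In both cases $p$ is constant on $X$ and takes the opposite value on $Y$. So every edge of $G$ between $X$ and $Y$ lies in $F$.

Remove the omitted vertex from $X$ if it is there. This leaves a nonempty set $Z$ with $|N_F(Z)|\le|Z|$. Replace $Z$ by a minimal nonempty subset with this property. Then $|N_F(Z)|=|Z|$, and Hall's theorem gives a matching of $Z$ with $N_F(Z)$.

The submatrix of $\Gamma$ with rows $Z$ and columns $N_F(Z)$ is therefore nonsingular. But the equations $\theta_v=0$ for $v\in Z$ say that it annihilates the nonzero vector $(u_w)_{w\in N_F(Z)}$. This is a contradiction. ∎

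**Remark 6.2.** The coefficients in our example are very large, and we do not know how to construct transversal matrices with entries of polynomial bit size. That is a form of the problem of representing transversal matroids deterministically (see [Ma]).

Finally, Example 2.2 does not extend to all graphs.

**Proposition 6.3.** *The ring $k[K_5]$ has no Ulrich module of rank one. Hence every space $H\neq0$ with $\Theta H=WH$ for this ring has dimension greater than its multiplicity, which is $11$.*

*Proof.* The ring is normal. Its monomials of degree $j$ are the $x^a$ with $|a|=2j$ and $0\le a_i\le j$, and these ten inequalities define the facets of its cone.

A graded maximal Cohen–Macaulay module of rank one is reflexive, so up to a shift it is a divisorial monomial ideal. Its Hilbert function therefore counts the $a\in\mathbb Z^5$ with $|a|=2j+s$ and $0\le a_i\le j+b_i$, for certain integers $s$ and $b_i$. For large $j$, inclusion–exclusion gives
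$$\binom{2j+s+4}{4}-\sum_{i=1}^5\binom{j+s-b_i+3}{4}+\text{constant}.$$
For an Ulrich module this must equal $11\binom{j+4}{4}$.

Put $\sigma=s-\tfrac52$ and $\gamma_i=s-b_i-1$, and expand in powers of $j+\tfrac52$. The coefficients of degrees $3$, $2$ and $1$ give
$$\sum\gamma_i=8\sigma,\qquad \sum\gamma_i^2=4\sigma^2+5,\qquad \sum\gamma_i^3=2\sigma^3+\tfrac{15}{2}\sigma .$$
By the Cauchy–Schwarz inequality, $64\sigma^2\le20\sigma^2+25$, so $\sigma=\pm\frac12$.

Changing all signs if necessary, the three sums are $4$, $6$ and $4$. The first two force $(\gamma_i)=(2,1,1,0,0)$ up to order, and then the third is $10$. This is a contradiction. The last assertion follows from Proposition 3.1(a). ∎

We do not know which nonbipartite graphs admit an optimal content formula.
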